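\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp bounds on hereditary sorting]{Sharp bounds on the time needed to sort by a hereditary class of rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ items in a row, to be sorted by repeatedly applying permutations from a fixed class that is closed under taking patterns. Jel\'inek, Opler and Pek\'arek classified the worst case number of steps up to two gaps, one between $\log n$ and $\log^2 n$ and one between $\sqrt n$ and $n$. Our main result closes both gaps. If sorting is possible, the number of steps has order $1$, $\log n$, $\log^2 n$, $\sqrt n\log n$, $n$ or $n^2$, and each of these occurs. We also determine the worst case cost of sorting by reversals, when reversing $\ell$ items costs $\ell^\alpha$, for the exponents left open by Bender et al. It has order $n\log n$ for $0<\alpha<1$ and $n\log^2 n$ for $\alpha=1$. The main idea has a parallel in lower bounds on mixing by incompressible flows: a rearrangement obeying a Sobolev bound keeps neighbors together outside a small exceptional set.
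\end{abstract}

\maketitle

\section{Introduction}

Sorting with a restricted supply of moves arises in the study of stacks and queues, in parallel routing, and in comparative genomics. The basic question in each setting is how many moves the worst input requires. Usually the allowed moves share one feature: if some of the items are ignored, what happens to the others is again an allowed move. The purpose of this paper is to find the order of the sorting time for every supply of moves with this feature.

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. As a move, $\sigma\in S_n$ sends the item in position $i$ to position $\sigma(i)$. A permutation $\theta$ is a \emph{pattern} of $\sigma$ if some subsequence of $\sigma(1),\dots,\sigma(n)$ has the same relative order as $\theta$. Otherwise $\sigma$ \emph{avoids} $\theta$. A \emph{class} $\cC$ is a set of permutations that contains all patterns of its members. Its \emph{sorting time} is
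\[
T_\cC(n)=\min\{t : \text{every }\pi\in S_n\text{ is a product of at most $t$ members of }\cC\cap S_n\},
\]
with the value $\infty$ if there is no such $t$.

This model was studied systematically by Jel\'inek, Opler and Pek\'arek~\cite{JOP}. They proved that if $T_\cC(n)$ is finite for all $n$, and $\cC$ is not the class of all permutations, then one of the following holds:
\begin{itemize}
\item $T_\cC(n)=\Theta(n^2)$;
\item $T_\cC(n)$ is $\Omega(\sqrt n)$ and $O(n)$;
\item $T_\cC(n)$ is $\Omega(\log n)$ and $O(\log^2 n)$.
\end{itemize}
This leaves the order undetermined in the last two cases, and we are not aware of later work that narrows either range. For instance, if a step may reverse any collection of disjoint intervals, then $O(\log^2 n)$ steps suffice, while counting only shows that $\Omega(\log n)$ are needed.

To state our result we need some notation. Let $\iota_m$ and $\delta_m$ be the increasing and decreasing permutations of length $m$. In the sum $\theta\oplus\theta'$ a copy of $\theta$ is followed by a copy of $\theta'$ with larger values, and in $\theta\ominus\theta'$ by a copy with smaller values. We write $\oplus^m\theta$ for the sum of $m$ copies of $\theta$. Replacing each entry of $\theta$ by $m$ consecutive increasing entries gives $\theta[\iota_m]$. The \emph{reverse} of $\sigma\in S_n$ is $\sigma\delta_n$, that is, $\sigma$ read backwards. The \emph{width} of $\sigma$ is the least $K$ such that each of the two sequences $(\sigma(i))_i$ and $(\sigma^{-1}(i))_i$ crosses each level $x+\frac12$, $x\in\mathbb Z$, at most $K$ times. We say that a class $\cC$
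\begin{itemize}
\item \emph{interleaves} if its members have unbounded width;
\item \emph{moves blocks} if for every $m$ it contains $\oplus^m\delta_m$ or $\oplus^m(\iota_m\ominus\iota_m)$, or the reverse of one of these;
\item \emph{swaps pairs} if for every $m$ it contains $\oplus^m\delta_2$ or its reverse;
\item \emph{cuts} if for every $m$ it contains one of
\begin{equation}\label{eqCut}
\delta_m\oplus\iota_m,\quad \iota_m\oplus\delta_m,\quad 132[\iota_m],\quad 213[\iota_m],\quad 321[\iota_m],
\end{equation}
or the reverse of one of these.
\end{itemize}

\begin{theorem}\label{thmMain}
Let $\cC$ be a class other than the class of all permutations.
\begin{enumerate}
\item If $\cC$ interleaves, then $T_\cC(n)=\Theta(\log n)$.
\item If $\cC$ does not interleave but moves blocks, then $T_\cC(n)=\Theta(\log^2 n)$.
\item If $\cC$ neither interleaves nor moves blocks, but swaps pairs and cuts, then $T_\cC(n)=\Theta(\sqrt n\log n)$.
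\item In all other cases $T_\cC(n)=\Omega(n)$.
\end{enumerate}
In particular, the sorting time of any class is either infinite for large $n$, or has one of the six orders
\[
1,\qquad \log n,\qquad \log^2 n,\qquad \sqrt n\log n,\qquad n,\qquad n^2 .
\]
\end{theorem}

All six orders occur. Riffle shuffles give $\log n$, and simultaneous reversals of disjoint intervals give $\log^2 n$. One swap of neighbors per step gives $n^2$. Simultaneous swaps of disjoint neighboring pairs give $n$, and so do prefix reversals (``pancake flips''). If a step may be of \emph{either} of these last two kinds, then part~(3) applies and the sorting time drops to $\sqrt n\log n$. Thus in the range between $\sqrt n$ and $n$ the lower bound of~\cite{JOP} is never attained, and it cannot be raised to $n$.

Before discussing the proof we give an application to an older problem. Pinter and Skiena~\cite{PS}, motivated by genome rearrangements, proposed charging for a reversal according to its length. Let $R_\alpha(n)$ be the worst case cost of sorting $n$ items when reversing $\ell$ consecutive items costs $\ell^\alpha$. It is elementary that $R_0(n)=\Theta(n)$, and Bender et al.~\cite{BGH} showed that $R_\alpha(n)=\Theta(n^{\min\{\alpha,2\}})$ for $\alpha>1$. For $0<\alpha<1$ their bounds are $\Omega(n)$ and $O(n\log n)$. For $\alpha=1$ they are $\Omega(n\log n)$ and $O(n\log^2 n)$. We show that both upper bounds are sharp.

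\begin{theorem}\label{thmRev}
We have $R_1(n)=\Theta(n\log^2 n)$, and $R_\alpha(n)=\Theta(n\log n)$ for $0<\alpha<1$.
\end{theorem}

Exchanging two adjacent blocks of total length $\ell$ takes three reversals of total length $2\ell$. So a sorting routine that moves data only by reversing or rotating subarrays needs $\Omega(n\log^2 n)$ element moves in the worst case. For items of only two colors, the corresponding $n\log n$ bound is the one dimensional lemma of Bressan~\cite{Bressan} (see also~\cite{BGH}).

The $\log^2 n$ bounds charge a cost for each scale, as does the strategy that Iyer, Kiselev and Xu~\cite{IKX} used to limit mixing by enstrophy constrained flows. They measure mixing by looking inside balls of a given radius. They then use the theorem of Crippa and De~Lellis~\cite{CDL}, that the flow of a Sobolev vector field is Lipschitz outside a small set, to show that each halving of the mixing scale has a fixed price. For us the Sobolev bound is supplied by the width, since a permutation of width at most $K$ satisfies
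\begin{equation}\label{eqTV}
\sum_i|\sigma(i+1)-\sigma(i)|\leq Kn,\qquad \sum_i|\sigma^{-1}(i+1)-\sigma^{-1}(i)|\leq Kn .
\end{equation}
The exceptional set at scale $s$ consists of the cells of length about $s$ that $\sigma$ tears apart. The new point is that the damage done on these sets is \emph{summable over all dyadic scales}. This produces the second logarithm. The one dimensional structure matters here: for flows in the plane, a constraint of $L^1$ type such as~\eqref{eqTV} permits superexponential mixing~\cite{BC}.

Some other ingredients have earlier sources. The use of entropy at a single scale, with matrix transposition as the hard input, goes back to Floyd~\cite{Floyd}, and such bounds are added over the levels of a memory hierarchy in~\cite{ACS}. In those models the cells are fixed by the machine. Here no grid is preserved, and we use random cells attached to the items instead. Part~(1) of Theorem~\ref{thmMain}, the upper bound in part~(2), and the patterns that separate polylogarithmic from polynomial sorting times are essentially in~\cite{JOP}. We include proofs for completeness.

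\subsection*{Conventions, and outline of the paper.}

Logarithms and entropies are in base $2$, and $\ln$ is the natural logarithm. Implied constants may depend on $\cC$ or $\alpha$. Items are named by their initial positions. Erasing an item from a sequence of moves shows that $T_\cC(n)$ and $R_\alpha(n)$ are nondecreasing in $n$, so we may assume that $n$ is a power of $4$ when convenient. We use the Erd\H os--Szekeres theorem freely: among $m^2$ distinct numbers there is a monotone subsequence of length $m$.

In Section~\ref{sxnMain} we introduce the mixing entropy and deduce Theorem~\ref{thmMain} from six lemmas. These are proved in Section~\ref{sxnLemmas}. Section~\ref{sxnRev} contains the proof of Theorem~\ref{thmRev}.

\section{Mixing Entropy and the Proof of the Main Theorem.}\label{sxnMain}

The plan is to define a quantity that records how much a permutation mixes at all scales together. A step of bounded width contributes only $O(n)$ to it, while a matrix transposition needs order $n\log^2 n$. A single scale version of the same argument then handles part~(3).

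For partitions $\cP,\cQ$ of $[n]$, let $P(x)$ and $Q(x)$ be the parts containing $x$. The conditional entropy
\[
H(\cP\mid\cQ)=\frac1n\sum_{x\in[n]}\log\frac{|Q(x)|}{|P(x)\cap Q(x)|}
\]
is nonnegative, and satisfies the triangle inequality
\begin{equation}\label{eqTriangle}
H(\cP\mid\cR)\leq H(\cP\mid\cQ)+H(\cQ\mid\cR).
\end{equation}

\begin{definition}
Let $M\subseteq[n]$ be a set of \emph{marked} items, and let $\pi\in S_n$. Place each item $x$ in position $\pi(x)$. The \emph{cells} of this arrangement are the single marked items and the maximal runs of consecutive unmarked items. They form a partition $\cP(\pi,M)$ of the items. Let $M_k$ be the random set in which each item is marked independently with probability $2^{-k}$. The \emph{mixing entropy} of $\pi$ is
\[
\cE(\pi)=n\sum_{k\geq1}\E\,H\bigl(\cP(\pi,M_k)\bigm|\cP(\id,M_k)\bigr).
\]
\end{definition}

Renaming each item $x$ as $\pi(x)$ turns $H(\cP(\sigma\pi,M)\mid\cP(\pi,M))$ into $H(\cP(\sigma,\pi M)\mid\cP(\id,\pi M))$. Since $\pi M_k$ has the same law as $M_k$, inequality~\eqref{eqTriangle} gives
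\begin{equation}\label{eqSubadd}
\cE(\sigma\pi)\leq\cE(\sigma)+\cE(\pi).
\end{equation}

Our first lemma bounds the mixing entropy of one step. An index $i<n$ is a \emph{breakpoint} of $\sigma$ if $|\sigma(i+1)-\sigma(i)|>1$. Let $Z_i$ be the set of all $j$ for which $\sigma(j)$ lies between $\sigma(i)$ and $\sigma(i+1)$, endpoints included, and put $D_i=\max Z_i-\min Z_i$.

\begin{lemma}\label{lmaStep}
For every $\sigma\in S_n$,
\[
\cE(\sigma)\leq 17\sum_{i\text{ a breakpoint}}D_i .
\]
In particular $\cE(\sigma)\leq17K^2n$ if $\sigma$ has width at most $K$, and $\cE(\sigma)\leq34\ell$ if $\sigma$ reverses an interval of length $\ell$.
\end{lemma}

For $n=q^2$, divide the positions into $q$ consecutive \emph{rows} of length $q$. The matrix transposition $\tau\in S_n$ is defined by
\[
\tau\bigl((a-1)q+b\bigr)=(b-1)q+a,\qquad a,b\in[q].
\]

\begin{lemma}\label{lmaTranspose}
We have $\cE(\tau)=\Omega(n\log^2 n)$.
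\end{lemma}

To go beyond polylogarithmic bounds we need the structure of classes that do not move blocks. The next lemma is a bounded width version of the gridding arguments of Huczynska and Vatter~\cite{HV,Vatter}.

\begin{lemma}\label{lmaStructure}
Let $\cB$ be a finite set of permutations of length at least $2$, and let $K,m\geq1$. There is a constant $A$ with the following property. Suppose $\sigma$ has width at most $K$, and avoids $\oplus^m\theta$ and its reverse for every $\theta\in\cB$. Then $\sigma=\beta\gamma\beta'$, where $\beta$ and $\beta'$ have at most $A$ breakpoints each, and $\gamma$ is a $\oplus$-sum of permutations that avoid every member of $\cB$.
\end{lemma}

The \emph{flux} of $\gamma$ is $\max_x|\{i\leq x:\gamma(i)>x\}|$. The number of items that cross a given gap from right to left equals the number that cross it from left to right, so the flux bounds both. For $n=q^2$ let $\cR$ be the partition into rows, and put
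\[
h(\pi)=H(\pi^{-1}\cR\mid\cR).
\]
This is the entropy of the final row of a random item, given its initial row. As before, $h(\sigma\pi)\leq h(\sigma)+h(\pi)$. Also $h(\tau)=\log q$.

\begin{lemma}\label{lmaBatch}
Let $n=q^2$. Suppose $\pi\in S_n$ is a product, in any order, of at most $2q$ permutations with at most $A$ breakpoints each and at most $q$ permutations of flux at most $A$. Then $h(\pi)$ is bounded by a constant depending only on $A$.
\end{lemma}

\begin{remark}
It is important to treat $q$ steps at once. One step of bounded flux can have $h$ of order $(\log q)/q$, so adding up single steps would lose the logarithm in part~(3).
\end{remark}

Call a subset of $[n]$ an \emph{arc} if it or its complement is an interval (possibly empty).

\begin{lemma}\label{lmaArc}
Suppose $\cC$ neither interleaves nor cuts. There is a constant $A$ such that for every $\sigma\in\cC$ and every arc $I$, the set $\sigma(I)$ differs from some arc in at most $A$ elements.
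\end{lemma}

The last lemma provides the matching algorithms.

\begin{lemma}\label{lmaAlg}
If $\cC$ interleaves, then $T_\cC(n)\leq\lceil\log n\rceil$. If $\cC$ moves blocks, then $T_\cC(n)=O(\log^2 n)$. If $\cC$ swaps pairs and cuts, then $T_\cC(n)=O(\sqrt n\log n)$.
\end{lemma}

Granting these lemmas for now, we prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The upper bounds in (1)--(3) are given by Lemma~\ref{lmaAlg}. We turn to the lower bounds, and take $n=q^2$.

By the Marcus--Tardos theorem~\cite{MT}, a class that omits some permutation has at most $c^n$ members of length $n$, for some constant $c$. Hence $n!\leq(1+c^n)^{T_\cC(n)}$, which proves~(1).

From now on $\cC$ does not interleave, so its members have width at most some $K$. If $\tau$ is a product of $t$ members of $\cC$, then \eqref{eqSubadd} and Lemma~\ref{lmaStep} give $\cE(\tau)\leq17K^2nt$. By Lemma~\ref{lmaTranspose}, $t=\Omega(\log^2 n)$. This proves~(2).

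Suppose next that $\cC$ does not move blocks. Then for some $m\geq2$, Lemma~\ref{lmaStructure} applies to all members of $\cC$ with $\cB=\{\delta_m,\iota_m\ominus\iota_m\}$. We claim that the factor $\gamma$ has flux less than $m^2$. Otherwise $m^2$ items cross some gap in each direction. They lie in a single summand of $\gamma$, and form a pattern $U\ominus V$ with $U$ and $V$ of length $m^2$. Each of $U$ and $V$ contains $\iota_m$ or $\delta_m$, so the summand contains $\delta_m$ or $\iota_m\ominus\iota_m$, a contradiction. Lemma~\ref{lmaBatch} now gives a constant $C$ such that $h(\pi)\leq C$ whenever $\pi$ is a product of at most $q$ members of $\cC$. If $\tau$ is a product of $t$ members, then
\[
\log q=h(\tau)\leq C\lceil t/q\rceil .
\]
Thus $t=\Omega(\sqrt n\log n)$, proving~(3).

In case~(4), either $\cC$ does not swap pairs or it does not cut. If it does not swap pairs, apply Lemma~\ref{lmaStructure} with $\cB=\{\delta_2\}$. Then $\gamma$ is the identity. The number of breakpoints is subadditive under composition, so a product of $t$ members of $\cC$ has at most $2At$ breakpoints. Since $\tau$ has at least $n-q$, we get $T_\cC(n)=\Omega(n)$.

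If $\cC$ does not cut, then by Lemma~\ref{lmaArc} and induction, a product of $t$ members maps $\{1,\dots,\lfloor n/2\rfloor\}$ to a set that differs from an arc in at most $At$ elements. An arc separates at most two of the pairs $\{2j-1,2j\}$. So the set of even positions differs from every arc in at least $\lfloor n/2\rfloor-2$ elements, and again $T_\cC(n)=\Omega(n)$.

For the last assertion we use the result of~\cite{JOP} quoted in the introduction. It shows that a sorting time which is finite for all $n$ is either $O(n)$ or $\Theta(n^2)$. So in case~(4) the sorting time is $\Theta(n)$, $\Theta(n^2)$, or infinite for large $n$.
\end{proof}

\section{Proofs of the Lemmas.}\label{sxnLemmas}

We begin with the two estimates on the mixing entropy.

\begin{proof}[Proof of Lemma~\ref{lmaStep}]
Fix $k$, and write $s=2^k$, $\cP=\cP(\id,M_k)$ and $\cP'=\cP(\sigma,M_k)$. Say that the gap between $i$ and $i+1$ is \emph{torn} if $i$ and $i+1$ are unmarked but some other item of $Z_i$ is marked. Only breakpoints can be torn. If $i$ and $i+1$ are unmarked and their gap is not torn, then they lie in the same cell of $\cP'$. So if we cut a cell of $\cP$ at all of its torn gaps, each piece lies in a single cell of $\cP'$.

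Let $u_i$ be the number of consecutive unmarked items ending at $i$, and $v_i$ the number starting at $i+1$. A torn gap divides its cell into parts of sizes $u_i$ and $v_i$. The entropy of a common refinement is at most the sum of the entropies, and $\ln(1+x)\leq\sqrt x$. Therefore
\begin{equation}\label{eqTorn}
\begin{aligned}
nH(\cP'\mid\cP)&\leq\sum_{i\text{ torn}}\Bigl(u_i\log\Bigl(1+\frac{v_i}{u_i}\Bigr)+v_i\log\Bigl(1+\frac{u_i}{v_i}\Bigr)\Bigr)\\
&\leq3\sum_{i\text{ torn}}\sqrt{u_iv_i}.
\end{aligned}
\end{equation}

We estimate the expected contribution of a breakpoint $i$ in two ways. First, $\E u_i\leq s$ and $\E v_i\leq s$, so $\E\sqrt{u_iv_i}\leq s$. Second, if $i$ is torn then one of the at most $D_i$ items $j\in Z_i\setminus\{i,i+1\}$ is marked. Suppose $j<i$. If $j$ is marked then $u_i\leq D_i$, and $v_i$ is independent of the mark of $j$. Hence
\[
\E\bigl[\mathbf 1_{\{j\text{ marked}\}}\sqrt{u_iv_i}\bigr]\leq s^{-1}\sqrt{D_is}.
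\]
The case $j>i+1$ is symmetric. Altogether
\[
\E\bigl[\mathbf 1_{\{i\text{ torn}\}}\sqrt{u_iv_i}\bigr]\leq\min\bigl\{s,\;D_i^{3/2}s^{-1/2}\bigr\}.
\]
The sum of the right side over $s=2,4,8,\dots$ is at most $2D_i+(2+\sqrt2)D_i$. Together with~\eqref{eqTorn} this proves the first assertion.

A reversal of length $\ell$ has at most two breakpoints, each with $D_i=\ell$. Now let $\sigma$ have width at most $K$. Listing $Z_i$ in the order of the values of $\sigma$ shows that
\[
D_i\leq\sum_y|\sigma^{-1}(y+1)-\sigma^{-1}(y)|,
\]
where the sum is over those $y$ for which $y+\frac12$ lies between $\sigma(i)$ and $\sigma(i+1)$. Each $y$ occurs for at most $K$ indices $i$. By~\eqref{eqTV}, $\sum_iD_i\leq K^2n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaTranspose}]
Let $2\leq s=2^k\leq\sqrt q$ and fix an item $x$. Let $P$ and $P'$ be its cells in $\cP(\id,M_k)$ and $\cP(\tau,M_k)$. A given interval of $s/2$ items containing $x$ has no marks with probability at least $1/2$. Thus $\E\log|P|\geq(k-1)/2$.

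If $y\neq x$, then $x-y=qa+b$ and $\tau(x)-\tau(y)=qb+a$ for integers $a,b$ that are not both zero. Hence one of these two differences is at least $q-1$ in absolute value. So for $y$ to lie in $P\cap P'$, a specific set of at least $q$ items must be unmarked. This gives
\[
\E|P\cap P'|\leq1+q^2e^{-q/s}\leq1+q^2e^{-\sqrt q}\leq6 .
\]
By Jensen's inequality $\E\log|P\cap P'|\leq3$. Averaging over $x$ and summing over $k$, we obtain
\[
\cE(\tau)\geq n\sum_{1\leq k\leq(\log n)/4}\Bigl(\frac{k-1}2-3\Bigr)=\Omega(n\log^2 n).\qedhere
\]
\end{proof}

The next proofs use a simple consequence of bounded width. Let $\sigma$ have width at most $K$ and let $I$ be an interval. The sequence $\sigma^{-1}(1),\dots,\sigma^{-1}(n)$ enters or leaves $I$ at most $2K$ times. Therefore
\begin{equation}\label{eqRuns}
\text{$\sigma(I)$ and its complement divide $[n]$ into at most $2K+1$ runs,}
\end{equation}
and at most $K+1$ of these runs belong to $\sigma(I)$. The same holds for $\sigma^{-1}$.

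\begin{proof}[Proof of Lemma~\ref{lmaStructure}]
Call an interval $I$ of positions \emph{ascending} if $\sigma|_I$ avoids every member of $\cB$, and \emph{descending} if it avoids the reverse of every member. Call it \emph{tame} in either case. Single points are tame. Going from left to right, divide $[n]$ into tame intervals $I_1,\dots,I_r$, each as long as possible. Then none of the $\lfloor r/2\rfloor$ disjoint intervals $J=I_{2j-1}\cup I_{2j}$ is tame.

We first bound $r$. To each such $J$ attach its span $[\min\sigma(J),\max\sigma(J)]$. The endpoints of the spans are all distinct. If a span contains the level $x+\frac12$, then $\sigma|_J$ crosses that level. So no point lies in more than $K$ spans, and a greedy coloring from left to right splits the spans into $K$ families of pairwise disjoint ones.

Suppose $\lfloor r/2\rfloor\geq K(m|\cB|)^2$. Then one family has at least $(m|\cB|)^2$ members. Among these are $m|\cB|$ intervals $J$ whose spans come in increasing order or in decreasing order. In the increasing case, we use that no $J$ is ascending. Then $m$ of them contain the same $\theta\in\cB$, so $\sigma$ contains $\oplus^m\theta$. In the decreasing case, we use that no $J$ is descending, and find the reverse of some $\oplus^m\theta$. Both are excluded. Hence $r\leq2K(m|\cB|)^2$.

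Let $\beta'$ reverse each $I_j$ that is not ascending, and put $\sigma'=\sigma\beta'$. Then $\sigma=\sigma'\beta'$, and each $\sigma'|_{I_j}$ avoids every member of $\cB$. Let $\gamma$ be the $\oplus$-sum of the patterns of $\sigma'$ on $I_1,\dots,I_r$, and let $\beta=\sigma'\gamma^{-1}$. Then $\beta$ is increasing on each $I_j$, and $\beta(I_j)=\sigma(I_j)$ is a union of at most $K+1$ intervals by~\eqref{eqRuns}. So $\beta$ and $\beta'$ have at most $r(K+1)$ breakpoints each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaBatch}]
The idea is that the whole product moves the items along short walks in a sparse graph.

Imagine $n$ \emph{slots} in a row, with item $x$ initially in slot $x$ at position $x$. Let each factor with few breakpoints move the slots together with their contents. Let each factor of small flux leave the slots in place and move the items among them. A factor of the first kind destroys at most $A$ adjacencies between slots, and creates at most $A$.

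Cut the initial row of slots between $x$ and $x+1$ in three cases: if these two slots fail to be adjacent at some time, if they start in different rows, or if they end in different rows. Call the resulting pieces \emph{atoms}. Their number $N$ is at most $(2A+2)q$. Each atom occupies consecutive positions at all times. It lies in a single row at the start and in a single row at the end, and so has at most $q$ slots.

Let $G$ be the graph on the atoms in which two atoms are joined if they are adjacent at some time. It has at most $N+2Aq$ edges. When a factor of small flux moves an item from one atom to another, regard the item as passing through all atoms in between. In this way each item traces a walk in $G$, and the last vertex of the walk determines its final row. During one such factor, at most $A$ items leave a given atom through each of its two ends. So the walks together make at most $2Aq$ departures from any vertex. Also, at most $q$ walks end at any vertex.

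Let $N_R$ be the number of atoms that start in row $R$. We compare the walks of the items of $R$ with the following random walk. It starts at one of these $N_R$ atoms, chosen uniformly. At each vertex $v$ it either stops or moves to a neighbor, choosing uniformly among the $1+\deg v$ options. Let $Q_R(w)$ be the probability that it traces the finite walk $w$. Then $\sum_wQ_R(w)\leq1$. By Gibbs' inequality, the entropy of the walk of a random item of $R$ is at most the average of $-\log Q_R$ over the walks of these items. Summing over the rows,
\begin{align*}
n\,h(\pi)&\leq q\sum_R\log N_R+(2A+1)q\sum_v\log(1+\deg v)\\
&\leq qN+2(2A+1)q\,(N+2Aq).
\end{align*}
The right side is at most $q^2=n$ times a constant depending only on $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaArc}]
Let $K$ bound the width. Choose $m$ so that $\cC$ contains none of the permutations~\eqref{eqCut} and none of their reverses. By taking complements we may assume that $I$ is an interval. Each run in~\eqref{eqRuns} has one of two types, according to whether it lies in $\sigma(I)$. Call a run \emph{long} if it has at least $(K+1)m^2$ elements.

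We claim that there are no four long runs $Y_1<Y_2<Y_3<Y_4$ of alternating types. Given the claim, the type changes at most twice along the sequence of long runs. Changing the types of some short runs then turns $\sigma(I)$ into an arc, and the lemma holds with $A=(2K+1)(K+1)m^2$.

Suppose four such runs exist. By~\eqref{eqRuns} for $\sigma^{-1}$, each $\sigma^{-1}(Y_j)$ contains an interval $J_j$ of at least $m^2$ positions. On $J_j$ we find a monotone subsequence of $\sigma$ of length $m$. This gives four monotone blocks, separated from one another both in position and in value.

If one block increases and another decreases, these two form $\delta_m\oplus\iota_m$ or $\iota_m\oplus\delta_m$, or the reverse of one of these. This is excluded. Replacing $\sigma$ by its reverse if necessary (and reflecting $I$), we may therefore assume that all four blocks increase. They form $\theta[\iota_m]$ for some $\theta\in S_4$ that avoids $132$, $213$ and $321$. Such a $\theta$ is a cyclic shift, so $J_1,J_2,J_3,J_4$ occur in this cyclic order. But they lie alternately inside and outside the interval $I$, which is impossible.
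\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaAlg}]
Suppose first that $\cC$ interleaves. Inverting all members of $\cC$ does not change $T_\cC$. So we may assume that members of $\cC$ have arbitrarily long subsequences that alternate below and above some level. Group such a subsequence into consecutive pairs, each a low entry followed by a high one. After two applications of the Erd\H os--Szekeres theorem, the low entries are monotone and so are the high ones. One choice of the two directions occurs for arbitrarily long subsequences. Keeping one entry from each pair, we see that $\cC$ contains the following move: send an arbitrary set of items to the front and the others to the back. The order within each of the two groups is preserved or reversed according to a fixed rule.

Let $t=\lceil\log n\rceil$, and give the items distinct words in $\{0,1\}^t$. At step $j$, send to the front the items whose $j$th digit is $0$. The final relative order of two items is decided at the last digit where their words differ, and after that is changed only according to their common digits. So the final arrangement follows a fixed linear order on $\{0,1\}^t$. By assigning the words suitably we obtain any permutation.

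For the other two assertions, note that each family of permutations in the definitions increases with $m$ in the pattern order. So a class with one of these properties contains a whole family, or the reverses of a whole family. In the second case it also contains every $\delta_n$, and every pattern of the original family is a product of two steps. At the price of a factor $2$ we may thus assume that the original family is available.

Let $n=q^2$ be a power of $4$. Both algorithms proceed by \emph{splitting}. Suppose the positions are divided into consecutive segments of length $2^j$, and each item is in the segment that contains its destination. Label an item $0$ or $1$ according to whether its destination is in the left or right half of that segment. If we sort every segment by label, the same situation holds with $j-1$ in place of $j$.

Suppose $\cC$ moves blocks. Then one step can reverse any collection of disjoint intervals, or else one step can exchange any collection of disjoint pairs of adjacent blocks. If both halves of a dyadic interval are sorted by label, it reads $0^a1^b0^c1^d$. It becomes sorted when we reverse $1^b0^c$, or exchange these two blocks. Doing this simultaneously in all dyadic intervals of length $2^i$, for $i=1,\dots,j$, performs a split in $j$ steps. All the splits together take at most $\log^2 n$ steps.

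Finally, suppose $\cC$ swaps pairs and cuts. One step can swap any collection of disjoint neighboring pairs. By odd-even transposition sort~\cite[\S5.3.4]{Knuth}, $q$ steps can then rearrange all the rows internally in any way we like.

Moreover, any two adjacent blocks can be exchanged in $O(1)$ steps. Indeed, the first two families in~\eqref{eqCut} provide all prefix reversals or all suffix reversals. Three of these give any reversal, and three reversals give an exchange. Each of the last three families contains all cyclic shifts. It also contains, for any division of the row into three blocks, a move that reverses the cyclic order of the blocks and preserves the order within each. Up to a cyclic shift before and after, an exchange of adjacent blocks is such a move.

To split segments longer than a row, first sort every row by label. Then, going from left to right in each segment, exchange the ones collected so far with the zeros of the next row. This uses at most $q$ exchanges in total, so the split takes $O(q)$ steps. After $\log q$ splits the segments are the rows, and $q$ more steps finish. The total is $O(q\log q)$.
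\end{proof}

\section{Length Weighted Reversals.}\label{sxnRev}

For $\alpha=1$, Theorem~\ref{thmRev} will follow from the mixing entropy. For $\alpha<1$ long reversals are cheap, and we count instead. Naively, specifying a reversal takes about $\log n$ bits because of its location. The next proposition shows that, on average, the location is free. A similar effect for local rewriting of graphs was found by Sleator, Tarjan and Thurston~\cite{STT}. Our proof uses the normal form of Cartier and Foata~\cite{CF}, and a summation in the style of Koteck\'y and Preiss~\cite{KP}.

\begin{proposition}\label{ppnCount}
For $w\geq0$, at most $e^{n+5w}$ elements of $S_n$ are products of reversals whose lengths satisfy $\sum_i\ln\ell_i\leq w$.
\end{proposition}

\begin{proof}
We record a reversal by the set of items it reverses. A set $X$ of at least two items is \emph{legal} in an arrangement if it occupies consecutive positions. Two sets \emph{interfere} if they are equal, or if they intersect and neither contains the other. Suppose $X$ is legal and $Y$ does not interfere with $X$. Then $Y$ is legal before the reversal of $X$ if and only if it is legal afterwards, and in that case the two reversals commute.

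Consider a sequence $X_1,\dots,X_p$ of legal reversals, starting from the identity. Give $X_i$ level $1$ if it interferes with no earlier term. Otherwise, let its level be one more than the largest level of an earlier term with which it interferes. Reordering the sequence by level only requires exchanging neighboring terms that do not interfere, so it does not change the product. We obtain \emph{layers} $\cL_1,\cL_2,\dots$ with the following properties.
\begin{enumerate}
\item The sets of a layer do not interfere with one another. All of them are legal just before the layer is performed, and just after.
\item Every set in $\cL_{j+1}$ interferes with some set in $\cL_j$.
\end{enumerate}
The layers determine the product. We allow empty layers at the end, and define
\[
W_j=\sum e^{|\cL_j|}\prod_{i\leq j}\ \prod_{X\in\cL_i}|X|^{-5},
\]
where the sum is over all sequences $(\cL_1,\dots,\cL_j)$ with these two properties.

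In a fixed arrangement there are at most $n$ legal sets of each size. Therefore
\[
W_1\leq\exp\Bigl(en\sum_{\ell\geq2}\ell^{-5}\Bigr)\leq e^n .
\]
A legal set $Y\neq X$ that interferes with a legal set $X$ straddles one of the two ends of $X$. So at most $2\ell$ legal sets of size $\ell$ interfere with $X$. Now fix $\cL_1,\dots,\cL_j$, and consider the arrangement just after $\cL_j$. The sets of both $\cL_j$ and $\cL_{j+1}$ are legal in it. Hence
\[
\sum_{\cL_{j+1}}\ \prod_{Y\in\cL_{j+1}}e|Y|^{-5}\leq\exp\Bigl(e\,|\cL_j|\sum_{\ell\geq2}2\ell^{-4}\Bigr)\leq e^{|\cL_j|}.
\]
This shows that $W_{j+1}\leq W_j$, and so $W_j\leq e^n$ for all $j$. For large $j$, each permutation counted in the proposition contributes its own term to $W_j$, and this term is at least $e^{-5w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRev}]
The upper bounds are those of~\cite{PS,BGH}. They can also be read off from the splitting algorithm in the proof of Lemma~\ref{lmaAlg}, whose reversals cost at most
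\[
\sum_{j\leq\log n}\ \sum_{i\leq j}\frac n{2^i}\,2^{i\alpha}.
\]
This is $O(n\log n)$ for $\alpha<1$, and $O(n\log^2 n)$ for $\alpha=1$.

Let $\alpha=1$. If $\tau$ is a product of reversals of lengths $\ell_i$, then \eqref{eqSubadd} and Lemma~\ref{lmaStep} give $\cE(\tau)\leq34\sum_i\ell_i$. By Lemma~\ref{lmaTranspose}, $R_1(n)=\Omega(n\log^2 n)$.

Let $0<\alpha<1$, and apply Proposition~\ref{ppnCount} with $w=(n\ln n-3n)/5$. Since $n!\geq(n/e)^n$, all but a fraction $e^{-n}$ of the permutations require $\sum_i\ln\ell_i>w$. As $\ell^\alpha\geq\alpha\ln\ell$, each of these permutations costs at least $\alpha w$. Hence $R_\alpha(n)=\Omega(n\log n)$.
\end{proof}

\end{document}
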